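\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, enumerate, geometry}
\usepackage[round,comma]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RWZ}{R_{\mathrm{WZ}}}
\newcommand{\RG}{R_{\mathrm{G}}}
\newcommand{\RGenv}{\underline{R}_{\mathrm{G}}}
\newcommand{\Dmax}{D_{\max}}
\newcommand{\Hw}{\mathcal{H}}

\title{Gaussian Sources and Causal Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the rate needed to describe a Gaussian source with mean squared error $D$ when the decoder also sees a noisy copy of the source but must use it as it arrives. Weissman and El Gamal (2006) bounded this rate from above using Gaussian signals, and its value has remained unknown. We show that their bound is never tight at a positive rate. We then determine the rate at high resolution, uniformly in the signal-to-noise ratio: with unit noise variance, it is asymptotically optimal to describe the source modulo $\sqrt{8\ln(1/D)}$. At a fixed signal-to-noise ratio, Gaussian signals capture the leading benefit of side information when the ratio is below one and a vanishing share of it when the ratio is above one. Finally, we let the decoder look ahead and determine the rate within four nats for every look-ahead, variance and distortion. Overall, we find that no finite look-ahead keeps the loss relative to the Wyner--Ziv rate uniformly bounded.
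\end{abstract}
\newpage

\section{Introduction}

Information is often compressed before other information about the same quantity arrives. A remote sensor sends its readings to a controller that will take measurements of its own. A digital message supplements an analog broadcast that the receiver plays in real time. A forecaster decides what to learn about demand today, knowing that a noisy public report will come out before she acts. In each case the costly description should leave out whatever the free observation will supply.

How much can be left out depends on timing. If the decoder can wait for a long block of observations, then a Gaussian source can be described as cheaply as if the encoder had seen these observations too \citep{WZ76,W78}. The codes that achieve this use the whole block to decode each symbol. A controller or a real-time receiver cannot wait so long. We ask how many more bits it needs, and what the encoder should describe.

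\citet{WE06} introduced this problem. For a decoder that sees only current and past observations, they reduced it to a static choice: pick a signal about the source, pay its mutual information, and then estimate the source from this signal and one free observation. For Gaussian sources they obtained an upper bound by time-sharing between Gaussian signals, and the value of the optimum was left open. To our knowledge, the best available lower bound has been the Wyner--Ziv rate, which ignores the timing constraint. The distance between the two bounds is unbounded.

We first show that the Gaussian bound is not tight at any positive rate, whatever the signal-to-noise ratio. The reason is that a Gaussian signal pays to distinguish states that are very far apart, although the free observation would have distinguished them anyway.

Our main result says how far this observation can be pushed. Normalize the noise variance to one, let $X$ be the source and let $D$ be the target mean squared error. As $D\to0$, the optimal rate is
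\[
h(X\bmod\Delta)-\tfrac12\ln(2\pi eD)+o(1),\qquad \Delta=\sqrt{8\ln(1/D)},
\]
where $h$ is differential entropy and the error is uniform in the variance of $X$. So the encoder should describe the source modulo $\Delta$ and leave the multiple of $\Delta$ to the free observation. Schemes of this form are familiar. The new part is the converse, which shows that no other signal does better. It comes from an explicit lower bound that holds at every distortion.

Two further results describe what happens at a fixed variance and with some waiting. When the source variance $\sigma^2$ is fixed, the rate saved by causal side information is asymptotic to $D/2$ if $\sigma<1$ and equals $D^{1/\sigma^2+o(1)}$ if $\sigma\ge1$. When the decoder can look $\ell$ observations ahead, the excess over the Wyner--Ziv rate is within four nats of
\[
\tfrac12\ln\left(1+\min\left\{\sigma^2,\frac{\ln(1/D)}{\ell+1}\right\}\right)
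\]
for all $\ell$, $\sigma$ and $D$.

Taken together, these results settle whether the Gaussian bound is tight, solve the causal problem at high resolution, and solve the look-ahead problem up to a universal constant. We do not obtain an exact formula at intermediate distortions.

\section{Related Literature}

The closest paper is \citet{WE06}, from which we take the model, the static formula for causal decoding and the Gaussian upper bound (see also \citealp[Chapter 11]{EK11}). They show for finite alphabets that a fixed look-ahead is useless for near-lossless compression when every pair of symbols has positive probability. Our look-ahead result is a quantitative Gaussian counterpart. \citet{LK20} study causal side information for Gauss--Markov sources. \citet{WM05} and \citet{KM14} impose causality or zero delay on the encoder, whereas our encoder is unrestricted. Recent work on second-order Wyner--Ziv coding, including \citet{LL25} and \citet{Z26}, limits the blocklength at a fixed distortion and lets the decoder see the entire block.

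Describing a source modulo a lattice is a standard idea \citep{ZSE02,KZ09}, and its advantages in low dimensions are well known \citep{CT11}. \citet{LCLX06} find that nested lattice quantizers of a fixed dimension move away from the Wyner--Ziv limit as the rate grows. Our upper bounds use constructions of this kind. Our lower bounds show that such a loss is unavoidable for all codes, including those with unlimited encoder blocklength and unlimited decoder memory.

The converse proofs draw on three earlier ideas. The random window in Section~\ref{s:periodic} is an explicit continuous instance of the splitting of graph entropy \citep{K73} between a perfect graph and its complement \citep{CKLMS90}. The overlap of Gaussian densities with nearby means is the usual source of contraction in amplitude-constrained channels (see \citealp{PW16}). Changing the law of the observations only inside the decoder's delay window is a technique from fixed-delay coding, due to \citet{P67} and applied to side information by \citet{CS07}.

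Finally, the static problem is a rational inattention problem. \citet{S03} uses the optimality of Gaussian signals under a Gaussian prior and quadratic loss, and \citet{JKMS19} show that solutions are often discrete under other priors or losses. We keep the prior and the loss and find that anticipating one free Gaussian observation is enough to make every informative Gaussian signal suboptimal.

\section{Model}

\subsection{Codes with Limited Look-Ahead}

The source $X_1,X_2,\dots$ is i.i.d.\ $N(0,\sigma^2)$ with $\sigma>0$. The side information is $Y_i=X_i+Z_i$, where the $Z_i$ are i.i.d.\ $N(0,1)$ and independent of the source. Unit noise variance is a normalization, so $\sigma^2$ is the signal-to-noise ratio. We write $X^n=(X_1,\dots,X_n)$ and let $(X,Y,Z)$ denote a generic triple. Information is measured in nats.

A code with blocklength $n$ and \emph{look-ahead} $\ell\in\{0,1,2,\dots\}$ maps $X^n$ to a message $M$ in a finite set $\mathcal M$ and forms estimates
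\[
\hat X_i=g_i\big(M,Y^{\min\{i+\ell,n\}}\big),\qquad i=1,\dots,n.
\]
Its rate is $\frac1n\ln|\mathcal M|$ and its distortion is $\frac1n\sum_i\E(X_i-\hat X_i)^2$. Let $R_\ell(D)$ be the infimum of all $R$ such that, for every $\epsilon>0$, some code with look-ahead $\ell$ has rate at most $R+\epsilon$ and distortion at most $D+\epsilon$. The blocklength is unrestricted. The function $R_\ell$ is nonincreasing, and it is convex because codes can be concatenated.

The side information alone gives distortion $\Dmax=\sigma^2/(1+\sigma^2)$, so $R_\ell(\Dmax)=0$. Our results concern $0<D<\Dmax$, and we write
\[
L=\ln(1/D)>0.
\]

The case $\ell=0$ is called \emph{causal}. A \emph{signal} is a random variable $U$ such that $Z$ is independent of $(X,U)$. The formula of \citet{WE06}, whose short proof we recall in Lemma~\ref{l:coding}, is
\begin{equation}\label{eq:static}
R_0(D)=\inf\big\{I(X;U):\ U\text{ is a signal and }\E(X-\E[X\mid U,Y])^2\le D\big\}.
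\end{equation}

\subsection{Benchmarks}

Ignoring the side information requires rate $\frac12\ln(\sigma^2/D)$. With unlimited look-ahead the optimal rate is
\[
\RWZ(D)=\tfrac12\ln(\Dmax/D)
\]
\citep{W78}. Every $R_\ell(D)$ lies between these two numbers, which differ by $\frac12\ln(1+\sigma^2)$.

A signal that is jointly Gaussian with $X$ is summarized by its posterior mean $T$. We can write $X=T+V$, where $T\sim N(0,\sigma^2-s)$ and $V\sim N(0,s)$ are independent. This signal costs $\frac12\ln(\sigma^2/s)$, and the estimate $\E[X\mid T,Y]=(T+sY)/(1+s)$ has distortion $s/(1+s)$. Gaussian signals therefore achieve
\[
\RG(D)=\tfrac12\ln\frac{\sigma^2(1-D)}{D}.
\]
The bound of \citet{WE06} is $R_0\le\RGenv$, where $\RGenv$ is the lower convex envelope of $\RG$ on $(0,\Dmax]$.

\section{Causal Side Information}

This section studies $R_0$. We first improve on Gaussian signals, then identify an asymptotically optimal signal, and finally ask how much is lost by staying Gaussian. All proofs are in the appendix.

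\subsection{Gaussian Signals Are Never Optimal}

Take a Gaussian signal $T$ and erase its sign whenever $|T|$ exceeds a large threshold. Each erasure saves almost one bit. The decoder recovers the sign from $Y$, and the expected damage per erasure tends to zero as the threshold grows. So a high enough threshold is profitable at any exchange rate between bits and distortion.

\begin{proposition}[No Gaussian Optimum]\label{p:never}
For every $\sigma>0$ and every $D\in(0,\Dmax)$, we have $R_0(D)<\RGenv(D)$.
\end{proposition}

In particular, consider an agent who minimizes mean squared error plus a positive multiple of $I(X;U)$, and who will see $Y$ before acting. An informative Gaussian signal is never her best choice.

\subsection{Periodic Signals Are Optimal at High Resolution}\label{s:periodic}

The encoder can pool two states under one signal realization when $Y$ is likely to tell them apart. States at distance $\Delta$ are confused with probability roughly $e^{-\Delta^2/8}$, which is comparable to $D$ when $\Delta=\sqrt{8L}$. This suggests pooling all states that agree modulo $\Delta$.

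To show that no other pattern of pooling does better, we give both parties a random window of length $\Delta$ that contains $X$. The window can be chosen so that the entropy of $X$ inside it is exactly $h(X\bmod\Delta)$, the differential entropy of the remainder in $[0,\Delta)$. The distributions of $Y$ at all states in the window share a common component of mass
\[
\alpha(\Delta)=\Prob(|Z|>\Delta/2).
\]
A signal that achieves distortion $D$ with the help of $Y$ must then achieve distortion $D/\alpha(\Delta)$ with the help of the window alone. When this is small, $Y$ has little left to contribute.

\begin{proposition}[Window Bound]\label{p:window}
For every $\sigma>0$, $D\in(0,\Dmax)$ and $\Delta>0$,
\[
R_0(D)\ \ge\ h(X\bmod\Delta)-\tfrac12\ln(2\pi eD)-\tfrac12\ln\left(1+\frac{D}{\alpha(\Delta)}\right).
\]
\end{proposition}

The last term is negligible when $\Delta$ is slightly below $\sqrt{8L}$. A periodic signal attains the first two terms when $\Delta$ is slightly above $\sqrt{8L}$. This gives our main result.

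\begin{proposition}[High-Resolution Formula]\label{p:main}
There are universal constants $C$ and $D_0>0$ such that, for every $\sigma>0$ and every $0<D<\min\{D_0,\Dmax\}$,
\[
\Big|R_0(D)-h\big(X\bmod\sqrt{8L}\big)+\tfrac12\ln(2\pi eD)\Big|\ \le\ C\,\frac{\ln L}{L}.
\]
\end{proposition}

Because the error does not depend on $\sigma$, the formula covers every way in which the variance can change as $D\to0$. If $\sigma^2/L\to0$, then $R_0(D)=\frac12\ln(\sigma^2/D)+o(1)$ and the side information is asymptotically worthless. If $\sigma^2/L\to\infty$, then the remainder is nearly uniform and
\[
R_0(D)-\RWZ(D)=\tfrac12\ln\left(\frac{4}{\pi e}\ln\frac1D\right)+o(1).
\]
In this regime Gaussian signals exceed $R_0(D)$ by an amount that tends to infinity.

\subsection{How Much Do Gaussian Signals Lose?}

We now fix $\sigma$ and take a closer look at the rate saved by causal side information,
\[
G(D)=\tfrac12\ln(\sigma^2/D)-R_0(D).
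\]
There are two ways to save. A Gaussian signal uses $Y$ to refine every estimate slightly, which saves $-\frac12\ln(1-D)\approx D/2$. Erasing signs is safe once $|X|$ exceeds about $\sqrt{2L}$, and this event has probability about $D^{1/\sigma^2}$. The larger of these two effects determines the answer.

\begin{proposition}[Threshold at Unit Signal-to-Noise Ratio]\label{p:threshold}
Fix $\sigma$ and let $D\to0$. If $\sigma<1$, then $G(D)=(1+o(1))D/2$. If $\sigma\ge1$, then $G(D)=D^{1/\sigma^2+o(1)}$.
\end{proposition}

So for $\sigma<1$ the improvement in Proposition~\ref{p:never} is of lower order. For $\sigma>1$, Gaussian signals obtain a vanishing fraction of the possible saving.

\section{Adding Look-Ahead}

With look-ahead $\ell$, the decoder can use $\ell+1$ observations at once to separate pooled source sequences. These sequences still need squared distance of order $L$, but the distance can be spread over $\ell+1$ coordinates. This suggests replacing $L$ by $L/(\ell+1)$.

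The formula \eqref{eq:static} no longer applies, so the converse works directly with codes. A very accurate decoder must remain fairly accurate when its last $\ell+1$ observations are each perturbed by an amount of order $\sqrt{L/(\ell+1)}$. Its message can then be used to remove most of the perturbation. Hence the message carries information about the side information itself, and the rate spent on this information is wasted.

\begin{proposition}[Cost of Limited Look-Ahead]\label{p:lookahead}
For every $\ell\ge0$, $\sigma>0$ and $D\in(0,\Dmax)$,
\[
-2\ \le\ R_\ell(D)-\RWZ(D)-\tfrac12\ln\left(1+\min\left\{\sigma^2,\frac{L}{\ell+1}\right\}\right)\ \le\ 4.
\]
\end{proposition}

Look-ahead of order $\ln(1/D)$ is thus necessary and sufficient to stay within a bounded distance of the Wyner--Ziv rate at all signal-to-noise ratios. The proof of the lower bound applies to the entropy of the message. Since every code of blocklength $n$ has look-ahead $n-1$, it also covers all $n$-dimensional quantizers followed by ordinary entropy coding. We have not optimized the constants.

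\section{Concluding Discussion}

We have studied a decoder that must use Gaussian side information as it arrives. The best description is not Gaussian, even though the source, the noise and the loss are those of the standard linear model. At high resolution and high signal-to-noise ratio, the description should resolve the source locally and leave its coarse location to the side information. The coarse location must be found more and more reliably as the distortion falls, and this is why the excess over the Wyner--Ziv rate grows like $\frac12\ln\ln(1/D)$. The exact value of $R_0(D)$ at intermediate distortions remains open, as does the exact high-resolution constant for each positive look-ahead.

\appendix

\section{Proofs}

We establish five lemmas and then prove the propositions in order. Let $\phi$ be the standard normal density. We use the standard tail bounds
\begin{equation}\label{eq:tails}
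\Prob(|Z|>t)\le e^{-t^2/2}\quad(t\ge0),\qquad \Prob(|Z|>t)\ge\phi(t)/t\quad(t\ge1).
\end{equation}
We also use that a random variable which can be estimated from $W$ with mean squared error $\epsilon$ has conditional differential entropy at most $\frac12\ln(2\pi e\epsilon)$ given $W$.

The first lemma is the argument of \citet{WE06}. It relies on the source coding theorem for general alphabets \citep[Section 9.6]{G68}, in the following form. Consider a memoryless source and a nonnegative distortion measure for which some fixed reproduction letter has finite expected distortion. If a test channel has mutual information $I$ and expected distortion $d$, then for every $\epsilon>0$ there is a block code with rate at most $I+\epsilon$ and expected distortion at most $d+\epsilon$.

\begin{lemma}\label{l:coding}
Let $m=\ell+1$. If $Z^m$ is independent of $(X^m,U)$ and $\E\|X^m-g(U,Y^m)\|^2\le mD$ for some measurable $g$, then $R_\ell(D)\le I(X^m;U)/m$. Moreover, \eqref{eq:static} holds.
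\end{lemma}

\begin{proof}
Treat blocks of length $m$ as source letters and values of $U$ as reproduction letters, with distortion measure $(x,u)\mapsto\E\|x-g(u,x+Z^m)\|^2$. Add a letter whose estimate is always zero, and apply the source coding theorem. The decoder reads one letter $u$ per block from the message and applies $g(u,\cdot)$ to the side information in that block. This requires look-ahead $m-1=\ell$, which proves the first claim.

For the converse in \eqref{eq:static}, take a causal code and set $U_i=(M,Y^{i-1})$. Since $Y^{i-1}$ is obtained from $X^{i-1}$ by adding independent noise,
\[
\ln|\mathcal M|\ge I(X^n;M)=\sum_iI(X_i;M,X^{i-1})\ge\sum_iI(X_i;U_i).
\]
Let $J$ be an independent uniform index in $\{1,\dots,n\}$. Then $(J,U_J)$ is a signal about $X_J$ whose cost and distortion are at most the rate and distortion of the code. The right side of \eqref{eq:static} is finite and convex on $D>0$, hence continuous, and the claim follows.
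\end{proof}

The next two lemmas give the lower bounds for causal decoding.

\begin{lemma}\label{l:window}
For every $\Delta>0$ there is a random variable $S$, jointly distributed with $X$, such that $X\in[S,S+\Delta)$ and $h(X\mid S)=h(X\bmod\Delta)$.
\end{lemma}

\begin{proof}
Let $f$ be the density of $X$. The periodic function $f_\Delta(x)=\sum_{k\in\mathbb Z}f(x+k\Delta)$, restricted to $[0,\Delta)$, is the density of $X\bmod\Delta$. Define
\[
F(x)=\frac{\sum_{k\ge0}f(x-k\Delta)}{f_\Delta(x)},\qquad\text{so that}\qquad
\frac{F(x)}{1-F(x)}=\frac{\sum_{k\ge0}f(x-k\Delta)/f(x)}{\sum_{k\ge1}f(x+k\Delta)/f(x)}.
\]
We have $f(x+t)/f(x)=\exp(-(2xt+t^2)/(2\sigma^2))$. As $x$ runs over the real line, the numerator of the last fraction therefore increases from $1$ to $\infty$, and its denominator decreases from $\infty$ to $0$. Hence $F$ is a continuous distribution function.

Draw $S$ from $F$. Given $S=s$, draw a point from the density $f_\Delta\mathbf 1_{[s,s+\Delta)}$, which integrates to one by periodicity. The unconditional density of this point at $x$ is
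\[
f_\Delta(x)\big(F(x)-F(x-\Delta)\big)=f(x),
\]
so we may take the point to be $X$. By periodicity again, each conditional density has entropy $-\int_0^\Delta f_\Delta\ln f_\Delta$.
\end{proof}

\begin{lemma}\label{l:overlap}
Let $\xi$ be independent of $Z$ and take values in an interval of length $\Delta$. Let $g$ be measurable, and suppose $\epsilon=\E(\xi-g(\xi+Z))^2$ is finite. Then $\alpha(\Delta)\Var(\xi)\le\epsilon$. If $\xi$ has a density, then also
\[
h(\xi)\le\tfrac12\ln(2\pi e\epsilon)+\tfrac12\ln\big(1+\epsilon/\alpha(\Delta)\big).
\]
\end{lemma}

\begin{proof}
Let $c$ be the midpoint of the interval. Then $\phi(y-\xi)\ge\phi(|y-c|+\Delta/2)$ for every $y$, and so
\[
\epsilon=\int\E\big[(\xi-g(y))^2\phi(y-\xi)\big]\,dy\ \ge\ \Var(\xi)\int\phi(|y-c|+\Delta/2)\,dy=\alpha(\Delta)\Var(\xi).
\]
For the second claim, write $h(\xi)=h(\xi\mid\xi+Z)+I(\xi;\xi+Z)$. The first term is at most $\frac12\ln(2\pi e\epsilon)$ and the second is at most $\frac12\ln(1+\Var(\xi))$.
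\end{proof}

The last two lemmas evaluate our constructions. For $w>0$, let
\[
\Hw(w)=h(wZ\bmod1),\qquad \chi(w)=\tfrac12\ln(2\pi ew^2)-\Hw(w).
\]
By scaling, $h(X\bmod\Delta)=\ln\Delta+\Hw(\sigma/\Delta)$.

\begin{lemma}\label{l:wrapped}
\begin{enumerate}[(i)]
\item For every $w>0$, we have $0\le w\Hw'(w)\le1$.
\item Suppose $b=1/(8w^2)\ge1$, and let $K$ be the integer nearest to $wZ$. Then $\E K^2\le2e^{-b}$ and $0\le\chi(w)\le5be^{-b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q_t$ be the $N(0,t)$ density and $p_t(x)=\sum_kq_t(x+k)$. Then $\partial_tp_t=\frac12p_t''$, and integration by parts over one period gives
\[
\frac{d}{dt}\Hw(\sqrt t)=\frac12\int_0^1\frac{(p_t')^2}{p_t}.
\]
By the Cauchy--Schwarz inequality applied to the sum over $k$, the integral is at most $\int_{\mathbb R}(q_t')^2/q_t=1/t$. Substituting $t=w^2$ gives the claim.

(ii) By \eqref{eq:tails} and $b\ge1$,
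\[
\E K^2=\sum_{k\ge1}(2k-1)\Prob(|K|\ge k)\le\sum_{k\ge1}(2k-1)e^{-b(2k-1)^2}\le2e^{-b}.
\]
The chain rule gives $\chi(w)=H(K\mid wZ-K)$, which lies between $0$ and $H(K)$. Comparing the law of $K$ with the distribution proportional to $e^{-bk^2}$,
\[
H(K)\le b\,\E K^2+\ln\sum_{k\in\mathbb Z}e^{-bk^2}\le2be^{-b}+3e^{-b}\le5be^{-b}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:fold}
Let $0<s<\sigma^2$, let $a\ge\sqrt{8(1+s)}$, and let $p=\Prob(|T|>a)$ for $T\sim N(0,\sigma^2-s)$. Then
\[
R_0\left(\frac{s}{1+s}+4a^2e^{-a^2/(2(1+s))}\,p\right)\le\frac12\ln\frac{\sigma^2}{s}-\frac p2.
\]
\end{lemma}

\begin{proof}
Write $X=T+V$ with $V\sim N(0,s)$ and $T,V,Z$ independent. Let $U=T$ if $|T|\le a$ and $U=|T|$ otherwise. Then $I(X;U)=\frac12\ln(\sigma^2/s)-I(X;T\mid U)$. Given $U=u>a$, the sign of $T$ is a fair coin. It differs from the sign of $X$ with probability $\Prob(V>u)\le\frac12e^{-4}<0.01$. The binary entropy of $0.01$ is less than $0.06$, so Fano's inequality gives $I(X;T\mid U)\ge p(\ln2-0.06)\ge p/2$.

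Let $\hat T=U$ if $|U|\le a$ and $\hat T=U\operatorname{sign}(Y)$ otherwise. Estimate $X$ by $(\hat T+sY)/(1+s)$. This differs from $\E[X\mid T,Y]$ by $(\hat T-T)/(1+s)$, which is a function of $(T,Y)$. By orthogonality, the distortion is at most $s/(1+s)+\E(\hat T-T)^2$. Given $|T|=t>a$, the sign is wrong with probability $\Prob(V+Z>t)\le e^{-t^2/(2(1+s))}$, and then $(\hat T-T)^2=4t^2$. The product of these two quantities is decreasing for $t\ge a$. So $\E(\hat T-T)^2\le4a^2e^{-a^2/(2(1+s))}p$, and \eqref{eq:static} completes the proof.
\end{proof}

We can now prove the results in the text.

\begin{proof}[Proof of Proposition~\ref{p:never}]
Fix $D\in(0,\Dmax)$ and let $s=D/(1-D)<\sigma^2$. Since $R_0$ is finite and convex on $(0,\infty)$, there is a constant $c$ with $R_0(D)\le R_0(D+\epsilon)+c\epsilon$ for all $\epsilon>0$. Lemma~\ref{l:fold} gives
\[
R_0(D)\le\RG(D)-p\left(\tfrac12-4ca^2e^{-a^2/(2(1+s))}\right).
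\]
Here $p>0$, and the bracket is positive for large $a$. So $R_0<\RG$ on $(0,\Dmax)$.

It remains to account for time-sharing. The second derivative of $\RG$ is $\frac12(D^{-2}-(1-D)^{-2})$, so $\RG$ is convex below $\frac12$ and concave above $\frac12$. It tends to infinity at zero and vanishes at $\Dmax$. Hence there is $D_1\in(0,\Dmax]$ such that $\RGenv$ equals $\RG$ on $(0,D_1]$ and is affine on $[D_1,\Dmax]$. The case $D\le D_1$ is already covered. If $D=\theta D_1+(1-\theta)\Dmax$ with $D_1<\Dmax$ and $0<\theta<1$, then convexity gives
\[
R_0(D)\le\theta R_0(D_1)<\theta\RG(D_1)=\RGenv(D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:window}]
Let $U$ be feasible in \eqref{eq:static} with $I(X;U)<\infty$. Draw $S$ from its conditional law given $X$ in Lemma~\ref{l:window}, conditionally independently of $(U,Z)$. Then $I(S;U\mid X)=0$, so
\[
I(X;U)=I(X,S;U)\ge I(X;U\mid S)=h(X\bmod\Delta)-h(X\mid U,S).
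\]
Given almost any value $(u,s)$ of $(U,S)$, the variable $X$ has a density, lies in an interval of length $\Delta$ and is independent of $Z$. Apply Lemma~\ref{l:overlap} to this conditional law with $g(y)=\E[X\mid U=u,Y=y]$. The resulting errors $\epsilon(u,s)$ have mean at most $D$. The entropy bound in the lemma is increasing and concave in $\epsilon$, so Jensen's inequality gives
\[
h(X\mid U,S)\le\tfrac12\ln(2\pi eD)+\tfrac12\ln\big(1+D/\alpha(\Delta)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
In this proof $L$ is larger than a universal constant, and all implied constants are universal. Let
\[
\Delta=\sqrt{8L},\qquad\Delta_\pm=\sqrt{8(L\pm3\ln L)}.
\]
By Lemma~\ref{l:wrapped}(i), the derivative of $h(X\bmod\delta)=\ln\delta+\Hw(\sigma/\delta)$ with respect to $\ln\delta$ lies in $[0,1]$. Therefore
\begin{equation}\label{eq:shift}
h(X\bmod\Delta_\pm)=h(X\bmod\Delta)+O(\ln L/L).
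\end{equation}

For the lower bound, \eqref{eq:tails} gives $\alpha(\Delta_-)\ge DL^3/\sqrt{4\pi L}\ge DL^2$. Now apply Proposition~\ref{p:window} at $\Delta_-$ and use \eqref{eq:shift}.

For the upper bound, suppose first that $\sigma\le1$. Ignoring the side information gives
\[
R_0(D)\le\tfrac12\ln(\sigma^2/D)=h(X\bmod\Delta)-\tfrac12\ln(2\pi eD)+\chi(\sigma/\Delta).
\]
Lemma~\ref{l:wrapped}(ii) applies with $b=L/\sigma^2\ge L$ and bounds the last term by $5Le^{-L}$.

Suppose next that $\sigma>1$. Let $s=D(1-1/L)$, let $V\sim N(0,s)$ be independent of $(X,Z)$, and take the signal
\[
U=(X+V)\bmod\Delta_+.
\]
Estimate $X$ by the point of $U+\Delta_+\mathbb Z$ nearest to $Y$. The error is $V+\Delta_+K$, where $K$ is the integer nearest to $(Z-V)/\Delta_+$. We have $\E[V\mid Z-V]=-s(Z-V)/(1+s)$ and $K(Z-V)\ge0$, so $\E[VK]\le0$. By Lemma~\ref{l:wrapped}(ii), the distortion is at most
\[
s+2\Delta_+^2\exp\left(-\frac{L+3\ln L}{1+s}\right)=s+O(D/L^2)\le D.
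\]
By both parts of the same lemma, the cost of the signal satisfies
\begin{align*}
I(X;U)&=\Hw\big(\sqrt{\sigma^2+s}/\Delta_+\big)-\Hw\big(\sqrt s/\Delta_+\big)\\
&\le\Hw(\sigma/\Delta_+)+\tfrac12\ln(1+s/\sigma^2)+\ln\Delta_+-\tfrac12\ln(2\pi es)+\chi\big(\sqrt s/\Delta_+\big)\\
&=h(X\bmod\Delta_+)-\tfrac12\ln(2\pi eD)+O(1/L).
\end{align*}
The result follows from \eqref{eq:static} and \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:threshold}]
Fix $\theta\in(0,1)$. We will show that, as $D\to0$,
\begin{equation}\label{eq:G}
\max\Big\{\frac D2,\ D^{(1+\theta)/\sigma^2+o(1)}\Big\}\ \le\ G(D)\ \le\ (1+o(1))\frac D2+D^{(1-\theta)/\sigma^2+o(1)}.
\end{equation}
If $\sigma<1$, the proposition follows by choosing $\theta<1-\sigma^2$. If $\sigma\ge1$, it follows because $\theta$ is arbitrary.

We start with the lower bounds. Gaussian signals give $G(D)\ge-\frac12\ln(1-D)\ge D/2$. For the other bound, let $a^2=2(1+\theta)L$ and $\beta=D^{(1+\theta)/\sigma^2+\theta/2}$, and define $s$ by $s/(1+s)=D(1-\beta)$. Then $s\to0$. By \eqref{eq:tails}, the quantities in Lemma~\ref{l:fold} satisfy
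\[
p=D^{(1+\theta)/\sigma^2+o(1)},\qquad4a^2e^{-a^2/(2(1+s))}p=D^{1+\theta+(1+\theta)/\sigma^2+o(1)}\le\beta D
\]
for small $D$. Since $s\ge D(1-\beta)$, that lemma gives $G(D)\ge p/2+\frac12\ln(1-\beta)$. This proves the bound because $\beta=o(p)$.

We turn to the upper bound. Now let $a^2=2(1-\theta)L$ and $\lambda=1/(2D)$. Define $\psi(x)=0$ for $|x|\le a$ and $\psi(x)=3L+x^2$ otherwise. For measurable $g$, write $d_g(x)=\E(x-g(x+Z))^2$. We claim that, uniformly in $g$,
\begin{equation}\label{eq:partition}
\ln\int e^{-\lambda d_g(x)-\psi(x)}\,dx\le\tfrac12\ln(2\pi D)+(1+o(1))\frac D2.
\end{equation}

Let $A=\{x\in[-a,a]:d_g(x)\le6DL\}$. The complement of $A$ contributes at most $(2a+\sqrt\pi)D^3=o(D^{3/2})$ to the integral. If $x,x'\in A$, then Lemma~\ref{l:overlap} applied to the uniform distribution on $\{x,x'\}$ gives
\[
\alpha(2a)(x-x')^2/4\le6DL.
\]
Since $\alpha(2a)=D^{1-\theta+o(1)}$, the set $A$ lies in an interval of length $\delta=\sqrt{24DL/\alpha(2a)}\to0$. This length does not depend on $g$, and $\alpha(\delta)\to1$.

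If $A$ has Lebesgue measure zero, then \eqref{eq:partition} is immediate. Otherwise, let $\xi$ have density proportional to $e^{-\lambda d_g}\mathbf 1_A$ and let $\epsilon=\E d_g(\xi)$. By Lemma~\ref{l:overlap} and $\ln(1+t)\le t$,
\[
\ln\int_Ae^{-\lambda d_g}=h(\xi)-\lambda\epsilon\le\tfrac12\ln(2\pi e\epsilon)-\Big(\lambda-\frac1{2\alpha(\delta)}\Big)\epsilon\le\tfrac12\ln\frac{2\pi D}{1-D/\alpha(\delta)},
\]
where the last step maximizes over $\epsilon>0$. Adding the two contributions proves \eqref{eq:partition}.

Let $U$ be feasible in \eqref{eq:static} with finite cost. Nonnegativity of relative entropy gives $h(\nu)\le\int\Psi\,d\nu+\ln\int e^{-\Psi}$ for a density $\nu$ and a function $\Psi\ge0$. Apply this to the law of $X$ given $U=u$, with $\Psi=\lambda d_g+\psi$ and $g(y)=\E[X\mid U=u,Y=y]$. Averaging over $u$ and using \eqref{eq:partition},
\[
h(X\mid U)\le\tfrac12\ln(2\pi eD)+(1+o(1))\frac D2+\E\psi(X).
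\]
Finally, $I(X;U)=\frac12\ln(2\pi e\sigma^2)-h(X\mid U)$ and $\E\psi(X)=D^{(1-\theta)/\sigma^2+o(1)}$. This proves \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lookahead}]
Let $m=\ell+1$ and $\mu=\min\{\sigma^2,L/m\}$.

\emph{Lower bound.} The claimed bound is continuous in $D$, so it suffices to prove it for every code with distortion at most $D$. Let $D_i=\E(X_i-\hat X_i)^2$. Since $M$ is a function of $X^n$,
\begin{equation}\label{eq:waste}
\ln|\mathcal M|\ge H(M)=I(X^n;M\mid Y^n)+I(M;Y^n)\ge n\RWZ(D)+I(M;Y^n).
\end{equation}
The last step uses $h(X^n\mid Y^n)=\frac n2\ln(2\pi e\Dmax)$ and $h(X^n\mid M,Y^n)\le\frac n2\ln(2\pi eD)$.

Let $a=\sqrt{L/(2m)}$ and $\tilde Y_i=Y_i+N_i$, where the $N_i$ are uniform on $[-a,a]$ and independent of each other and of everything else. Write $i^+=\min\{i+\ell,n\}$ and $W_i=(Y^{i-1},\tilde Y^{i^+})$. The pair $(W_i,Y_i)$ is part of $W_{i+1}$, so the chain rule gives
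\begin{equation}\label{eq:chain}
I(M;Y^n)=I(M;Y^n,\tilde Y^n)\ge\sum_iI(M;Y_i\mid W_i)=\sum_i\big[h(Y_i\mid\tilde Y_i)-h(Y_i\mid M,W_i)\big].
\end{equation}
Bounding $h(\tilde Y_i)$ by the Gaussian entropy with the same variance, and using $a^2\ge\mu/2$ and $1+\sigma^2\ge\mu$, we get
\begin{equation}\label{eq:prior}
h(Y_i\mid\tilde Y_i)=h(Y_i)+h(N_i)-h(\tilde Y_i)\ge\frac12\ln\frac{4a^2(1+\sigma^2)}{1+\sigma^2+a^2/3}\ge\frac12\ln\frac{12\mu}{7}.
\end{equation}

To bound the other entropy, run the decoder with perturbed current and future observations:
\[
\tilde X_i=g_i(M,Y^{i-1},\tilde Y_i,\dots,\tilde Y_{i^+}).
\]
Condition on $(X^n,Y^{i-1},N^n)$. The vectors $(\tilde Y_j)_{j=i}^{i^+}$ and $(Y_j)_{j=i}^{i^+}$ are then Gaussian with identity covariance, and their means are at squared distance at most $ma^2=L/2$. The likelihood ratio of the first law to the second therefore has second moment at most $e^{L/2}=D^{-1/2}$ under the second law. By the Cauchy--Schwarz inequality,
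\[
\E\min\{|X_i-\tilde X_i|,2a\}^2\le D^{-1/4}\Big(\E\min\{|X_i-\hat X_i|,2a\}^4\Big)^{1/2}\le2aD^{-1/4}\sqrt{D_i}.
\]
The average of the right side over $i$ is at most $2aD^{1/4}\le\sqrt{2L}\,e^{-L/4}\le2/\sqrt e$.

Let $\hat Y_i$ be the point of $[\tilde Y_i-a,\tilde Y_i+a]$ nearest to $\tilde X_i$. It is a function of $(M,W_i)$. The interval contains $Y_i$, so
\[
|Y_i-\hat Y_i|\le\min\{|Y_i-\tilde X_i|,2a\}\le|Z_i|+\min\{|X_i-\tilde X_i|,2a\}.
\]
Hence $\frac1n\sum_i\E(Y_i-\hat Y_i)^2\le2+4/\sqrt e<\frac92$. By Jensen's inequality, the average of $h(Y_i\mid M,W_i)$ is at most $\frac12\ln(9\pi e)$. Combining this with \eqref{eq:chain}, \eqref{eq:prior}, the bound $63\pi e/12<45$ and the nonnegativity of mutual information,
\[
\frac1nI(M;Y^n)\ge\frac12\ln\max\Big\{1,\frac\mu{45}\Big\}\ge\frac12\ln\frac{1+\mu}{46}\ge\frac12\ln(1+\mu)-2.
\]
With \eqref{eq:waste}, this proves the lower bound.

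\emph{Upper bound.} Ignoring the side information gives $R_\ell(D)-\RWZ(D)\le\frac12\ln(1+\sigma^2)$. This is enough if $\sigma\le1$ or $\mu=\sigma^2$. So suppose that $\sigma>1$ and $\mu=L/m$. Let
\[
\delta=\sqrt{2D},\qquad c=\delta\sqrt m/2,\qquad\rho=\sqrt{4L+15m},\qquad r=\rho+c.
\]
Then $c^2=mD/2$ and $c\le\rho/5$. The point $Q$ of $\delta\mathbb Z^m$ nearest to $X^m$ satisfies $\|X^m-Q\|\le c$.

Color the points of $\delta\mathbb Z^m$ greedily so that distinct points at distance at most $2r$ have different colors. The number of colors is at most the number of grid points in a closed ball of radius $2r$ around a grid point. The cubes of side $\delta$ centered at these points have disjoint interiors and lie in a ball of radius $2r+c\le2.6\rho$. A ball of radius $t$ in $\mathbb R^m$ has volume at most $(2\pi et^2/m)^{m/2}$. So the color $U$ of $Q$ satisfies
\[
\frac1mI(X^m;U)\le\frac12\ln\frac{2\pi e(2.6\rho)^2}{m\delta^2}\le\frac12\ln\frac{900(1+\mu)}{D}.
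\]

At most one grid point of color $U$ lies within distance $r$ of $Y^m$. The decoder outputs this point if it exists and outputs $Y^m$ otherwise. If $\|Z^m\|\le\rho$, the output is $Q$ and the squared error is at most $mD/2$. If $\|Z^m\|>\rho$, the squared error is at most $(\|Z^m\|+r)^2\le5\|Z^m\|^2$. This second case contributes at most
\[
5e^{-\rho^2/4}\,\E\big[\|Z^m\|^2e^{\|Z^m\|^2/4}\big]=10mD\big(\sqrt2\,e^{-15/4}\big)^m\le mD/2
\]
to the expected squared error. Lemma~\ref{l:coding} now gives $R_\ell(D)\le\frac12\ln(900(1+\mu)/D)$. Since $\Dmax>\frac12$,
\[
R_\ell(D)-\RWZ(D)\le\tfrac12\ln\big(1800(1+\mu)\big)\le\tfrac12\ln(1+\mu)+4.\qedhere
\]
\end{proof}

\end{document}
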